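\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}

\begin{document}

\title[Bounded exhaustion functions on almost complex manifolds]{Bounded plurisubharmonic exhaustion functions on almost complex manifolds: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{32Q60, 32U10, 32T35}

\begin{abstract}
We give a short proof of the theorem of Diederich and Sukhov on bounded strictly plurisubharmonic exhaustion functions for Levi convex domains in almost complex manifolds. It uses the equations of the complex tangent bundle of the boundary as coordinates on the tangent bundle of the manifold, and needs neither holomorphic discs nor a splitting of vectors into tangential and normal parts.
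\end{abstract}

\maketitle

\section{Introduction}

A smoothly bounded pseudoconvex domain in $\C^n$ need not have a plurisubharmonic defining function. The classical substitute, found by K.~Diederich and J.E.~Forn{\ae}ss \cite{DiFo}, is a defining function $r$ such that $-(-r)^\eta$ is strictly plurisubharmonic for small $\eta>0$. Their construction starts from Oka's lemma on the boundary distance. For $C^3$ boundaries, R.M.~Range \cite{Ra} gave an elementary proof which starts from an arbitrary $C^3$ defining function. K.~Diederich and A.~Sukhov \cite{DiSu} extended this version to almost complex manifolds, and applied it to Stein structures, tautness and confoliations. In $\C^n$, bounded plurisubharmonic exhaustion functions are now known to exist under much weaker assumptions on the boundary \cite{KeRo,De,Ch,WaYa}, but these results use the integrable structure and do not concern a prescribed defining function. As far as we know, Range's argument as adapted in \cite{DiSu} has remained the simplest proof of the almost complex theorem. The purpose of this note is to give a simpler one.

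Section 2 fixes the notation and recalls the chain rule for the Levi form. This standard identity takes the place of the adapted coordinates of \cite{DiSu}, and with them of the Nijenhuis--Woolf existence theorem for holomorphic discs.

In Section 3 we prove the theorem of Diederich and Sukhov in full (Theorem \ref{main}). Here the argument is simpler even in $\C^n$. The essential point is a lower bound for the Levi form of $r$ inside the domain. The earlier proof obtains it by choosing a Hermitian metric and a projection onto the boundary, splitting each vector into a tangential and a normal part, comparing the tangential part with a vector at the boundary, and estimating the mixed and normal terms. We replace all these steps by one observation: the map $(r,\partial_Jr)$, considered on the total space of the tangent bundle, is a submersion at the complex tangent vectors of the boundary. The resulting bound holds over any compact set, so no separate argument is needed far from the boundary, and a single quadratic inequality finishes the proof. Nothing beyond differential calculus and the inverse function theorem is used.

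\section{Almost complex structures and the Levi form}

Let $M$ be a smooth manifold and $J$ a smooth almost complex structure on it, that is, an endomorphism of $TM$ with $J^2=-I$. For a real function $f$ of class $C^2$ on an open set $U\subset M$, write $J^*df=df\circ J$ and put, for $v\in TU$,
$$
Df(v)=df(v)-i\,df(Jv),\qquad L_f(v)=-d(J^*df)(v,Jv).
$$
Thus $Df=2\partial_Jf$ is complex linear on every tangent space: $Df(Jv)=iDf(v)$. The quadratic form $L_f$ is the {\it Levi form} of $f$, normalized as in \cite{DiSu}. The function $f$ is {\it strictly plurisubharmonic} if $L_f(v)>0$ for all $v\neq0$.

We regard $f$, $Df$ and $L_f$ as functions on the manifold $TU$, the first one being constant on the fibres. If $f$ is of class $C^3$, then all three are of class $C^1$.

\begin{proposition}\label{chain}
If $\chi$ is a real $C^2$ function on an open interval containing the values of $f$, then
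$$
L_{\chi\circ f}=\chi'(f)\,L_f+\chi''(f)\,|Df|^2 .
$$
\end{proposition}

\begin{proof}
Differentiating $J^*d(\chi\circ f)=\chi'(f)J^*df$ gives
$$
d(J^*d(\chi\circ f))=\chi'(f)\,d(J^*df)+\chi''(f)\,df\wedge J^*df,
$$
and $(df\wedge J^*df)(v,Jv)=-df(v)^2-df(Jv)^2$ because $J^2=-I$.
\end{proof}

\section{Exhaustion functions on Levi convex domains}

Let $\Omega\subset M$ be a relatively compact domain and $U$ an open neighborhood of its boundary $b\Omega$. A real function $r\in C^2(U)$ is a {\it defining function} if $\Omega\cap U=\{r<0\}$ and $dr\ne0$ on $b\Omega$. Near each boundary point, $b\Omega$ then coincides with $\{r=0\}$. For $p\in b\Omega$, the space $T_p(b\Omega)\cap JT_p(b\Omega)$ of {\it complex tangent vectors} is the kernel of $Dr$ in $T_pM$.

\begin{definition}
The domain $\Omega$ is Levi convex if $L_r(v)\geq0$ for every complex tangent vector $v$ of $b\Omega$.
\end{definition}

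As is well known, the choice of $r$ plays no role in this condition. The following is the main theorem of \cite{DiSu} (Theorem 4.2 there), with the additional information that any $U'\Subset U$ will do.

\begin{theorem}\label{main}
Let $\Omega$ be a relatively compact Levi convex domain with $C^3$ boundary in $(M,J)$. On an open neighborhood $U$ of $b\Omega$, let $\phi$ be a strictly plurisubharmonic function of class $C^2$ and $r$ an arbitrary defining function of class $C^3$. Then for every open set $U'$ with $b\Omega\subset U'\Subset U$ there are $A>0$ and $\eta_0\in(0,1)$ such that
$$
\rho=-(-re^{-A\phi})^\eta
$$
is strictly plurisubharmonic on $\Omega\cap U'$ whenever $0<\eta\leq\eta_0$. In particular, if $\overline\Omega\subset U$, one can take $U'\supset\overline\Omega$, and $\rho$ is then strictly plurisubharmonic on all of $\Omega$.
\end{theorem}

In the last case $\rho$ is negative on $\Omega$ and tends to $0$ at $b\Omega$, so it is a bounded exhaustion function. The form of $\rho$ is due to \cite{DiFo}. The inequality in the next lemma is also known: it is the key estimate of Range's method \cite{Ra}, and appears near the boundary as (4.2) in \cite{DiSu}. What we change is its proof.

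\begin{lemma}\label{lower}
Let $\Omega$ and $r$ be as in the theorem, and let $S\subset TU$ be a compact set of vectors with base points in $\overline\Omega$. Then there is $C>0$ such that
\begin{equation}\label{key}
L_r\geq-C\,(|r|+|Dr|)\quad\text{on }S.
\end{equation}
\end{lemma}

\begin{proof}
Consider the $C^1$ map
$$
F=(r,Dr):TU\longrightarrow\R\times\C,
$$
and write $|F|=|r|+|Dr|$. By compactness it suffices to prove \eqref{key} near each $v_0\in S$. If $F(v_0)\neq0$, this follows from the continuity of $L_r/|F|$ at $v_0$.

If $F(v_0)=0$, the base point $p$ of $v_0$ lies on $b\Omega$, so $dr(p)\neq0$. On the fibre $T_pM$ the function $r$ is constant and $Dr$ is a non-zero complex linear form. Hence the image of $dF(v_0)$ contains $\{0\}\times\C$, and since $dr(p)\neq0$ it is all of $\R\times\C$. By the inverse function theorem, $F$ can be completed to $C^1$ coordinates $(F,y)$ which identify a neighborhood of $v_0$ in $TU$ with a ball centered at the origin. If the ball is small, then $L_r$ is Lipschitz on it and the points $(0,y)$ are complex tangent vectors of $b\Omega$. Levi convexity now gives
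\[
L_r(F,y)\geq L_r(0,y)-C|F|\geq-C|F|.\qedhere
\]
\end{proof}

The principle just used is familiar in optimization as exact penalization of a regular constraint (see, for instance, \cite{Cl}). In the next proof we write $\rho=-e^{-\eta u}$, which is a standard device in this subject (compare \cite{OhSi}).

\begin{proof}[Proof of Theorem \ref{main}]
Let $S$ be the set of vectors $v$ with base point in $\overline\Omega\cap\overline{U'}$ and $L_\phi(v)=1$. Since $L_\phi$ is continuous and positive definite, $S$ is compact, and by homogeneity it suffices to show that $L_\rho>0$ at the vectors of $S$ based in $\Omega$. Choose $C>0$ such that \eqref{key} holds and $|D\phi|\leq C$ on $S$. Put
$$
A=2(1+C)^2,\qquad \eta_0=(2+AC)^{-2}.
$$

We have $\rho=-e^{-\eta u}$ with $u=A\phi-\log(-r)$. Two applications of Proposition \ref{chain} give, over $\Omega\cap U$,
\begin{equation}\label{levi}
\frac{L_\rho}{\eta|\rho|}=L_u-\eta|Du|^2
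=AL_\phi+\frac{L_r}{|r|}+x^2-\eta|Du|^2,\qquad x:=\frac{|Dr|}{|r|}.
\end{equation}
At a vector of $S$ based in $\Omega$ we have $L_\phi=1$, $L_r/|r|\geq-C(1+x)$ and $|Du|\leq AC+x$. For $0<\eta\leq\eta_0$ the last bound yields $\sqrt\eta\,|Du|\leq1+x/2$. Therefore
\begin{align*}
\frac{L_\rho}{\eta|\rho|}&\geq A-C(1+x)+x^2-\Big(1+\frac x2\Big)^2\\
&=\frac{x^2}{2}+\Big(\frac x2-1-C\Big)^2+C(1+C)>0.\qedhere
\end{align*}
\end{proof}

\begin{remark}
1) The third derivatives of $r$ served only to make $L_r$ locally Lipschitz. The theorem therefore holds, with the same proof, when $b\Omega$ and $r$ are of class $C^{2,1}$.
\smallskip

\noindent
2) It fails for arbitrary defining functions of class $C^{2,\alpha}$, $0<\alpha<1$. Let $(z,w)$ be the coordinates of $\C^2$, put $t=\operatorname{Re}w$, and take a smoothly bounded convex domain which coincides with $\{t<0\}$ near the origin. It has a $C^{2,\alpha}$ defining function given near the origin by
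$$
r=t+t\,(t^2+|z|^2)^{(1+\alpha)/2}.
$$
For small $t<0$ and the vector $v=\partial/\partial\operatorname{Re}z$ at the point $(0,t)$, we find $Dr(v)=0$ and
$$
\frac{L_r(v)}{|r|}=-\frac{2(1+\alpha)|t|^{\alpha-1}}{1+|t|^{1+\alpha}}\longrightarrow-\infty\quad\text{as }t\to0 .
$$
By \eqref{levi}, no choice of $\phi$, $A$ and $\eta>0$ makes $\rho$ plurisubharmonic on the part of the domain near the origin.
\end{remark}

\end{document}
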